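\documentclass[preprint,11pt]{elsarticle}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\set}[1]{\{#1\}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\meet}{\wedge}
\newcommand{\join}{\vee}
\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\var}[1]{\mathsf{#1}}
\newcommand{\DLM}{\var{DLM}}
\newcommand{\Id}{\var{IdDLM}}
\newcommand{\CId}{\var{CIdDLM}}
\newcommand{\SemId}{\var{SemIdDLM}}
\journal{}

\begin{document}

\begin{frontmatter}

\title{Amalgamation and semilinearity in distributive \texorpdfstring{$\ell$}{l}-monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all varieties of distributive $\ell$-monoids that have the amalgamation property. There are exactly $35$ non-trivial ones, and each is generated by at most two totally ordered monoids with at most five elements. Seven of them are idempotent. In particular, amalgamation fails in the three varieties left open in Santschi's treatment of the semilinear idempotent case. We also prove that every idempotent distributive $\ell$-monoid is semilinear. It follows that the variety of all idempotent distributive $\ell$-monoids has only countably many subvarieties, and that all of them are finitely axiomatizable.
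\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec1}

A distributive $\ell$-monoid is a monoid equipped with distributive lattice operations that are preserved by left and right multiplication. The basic examples are the monoids of order-preserving self-maps of chains, and Anderson and Edwards \cite{AE} showed that every distributive $\ell$-monoid embeds into one of these. Further examples arise by forgetting the inverse of a lattice-ordered group ($\ell$-group). By a theorem of Colacito, Galatos, Metcalfe, and Santschi \cite{CGMS}, these reducts generate the whole variety $\DLM$ of distributive $\ell$-monoids. The most accessible members of $\DLM$ are the semilinear ones, i.e., the subdirect products of totally ordered monoids. Merlier \cite{Merlier} proved that they include all commutative members; see also \cite{Bosbach,CGMS}.

The amalgamation property is rare among lattice-ordered structures. Day and Je\v{z}ek \cite{DJ} proved that just two non-trivial varieties of lattices have it. Pierce \cite{Pierce} showed that it fails for $\ell$-groups, and by a theorem of Gurchenkov (see \cite{Fussner}) a variety of $\ell$-groups can have it only if it is semilinear. Failures for varieties of residuated lattices, including the one with distributive $\ell$-monoid reducts, were found in \cite{GLT}.

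For distributive $\ell$-monoids the closest work is that of Santschi \cite{Santschi} on the variety $\SemId$ of semilinear idempotent distributive $\ell$-monoids. He represents its totally ordered members as nested sums of four small algebras and deduces that it has countably many subvarieties. He then shows that amalgamation holds in exactly seven of the non-trivial finitely generated subvarieties, and that it fails in $\DLM$ and in several other large varieties. Three subvarieties of $\SemId$ are left undecided, among them the variety $\CId$ of commutative idempotent distributive $\ell$-monoids. They are not residually small and lack the congruence extension property, so the general theorems of Kearnes \cite{Kearnes} and of Fussner and Metcalfe \cite{FM} that are used in \cite{Santschi} do not apply to them.

In this paper we solve the amalgamation problem for all subvarieties of $\DLM$, without assuming idempotency, semilinearity, or finite generation. Let $\m L_n$ be the $n$-element chain $e>q>\dots>q^{n-1}=q^n$, and let ${}^\partial$ denote order duality. Let $\m K_n$ be $\m L_n^\partial$ with an absorbing least element adjoined, and let $\m G_3$ and $\m D_3$ be the two non-commutative idempotent three-element chains. We prove (Theorem~\ref{t:main}) that the varieties with the amalgamation property are precisely
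\begin{gather*}
V(\m L_m,\m L_n^\partial)\quad (1\le m,n\le 4),\qquad V(\m G_3),\qquad V(\m D_3),\\
V(\m L_m,\m K_n)\quad\text{and}\quad V(\m L_m^\partial,\m K_n^\partial)\quad (2\le m,n\le 4).
\end{gather*}
These are the trivial variety, the seven varieties of \cite{Santschi}, and $28$ varieties that are not idempotent. We also prove (Theorem~\ref{t:semilinear}) that every idempotent distributive $\ell$-monoid is semilinear, so this hypothesis can be dropped from the results of \cite{Santschi} on $\SemId$.

Both proofs use the action of a distributive $\ell$-monoid on the chain associated with a prime filter, a construction that goes back to \cite{AE}. Amalgamation enters by amalgamating an algebra with a product of two quotients of one of its subalgebras. Such a product supplies relative complements, and these severely restrict how the original algebra can move the points of the chain.

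We proceed as follows. Section~\ref{sec2} recalls the action on a chain and introduces the finite algebras that appear in the classification. Section~\ref{sec3} treats the idempotent case; the classification does not depend on it. In Section~\ref{sec4} we show that, under amalgamation, the points that can be moved upwards fall into disjoint blocks, as do the points that can be moved downwards (Lemma~\ref{l:blocks}). In Section~\ref{sec5} we show that there is at most one block of each kind, which leaves fourteen possible subdirectly irreducible algebras (Theorem~\ref{t:si}). In Section~\ref{sec6} we decide which collections of them generate a variety with the amalgamation property.

\section{Preliminaries}\label{sec2}

\paragraph{Conventions}
For universal algebra we refer to \cite{BS}. The universe of an algebra $\m A$ is $A$, its identity congruence is $\Delta_A$, and $V(\var K)$ is the variety generated by a class $\var K$. Subdirectly irreducible algebras are non-trivial by definition.

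A \emph{distributive $\ell$-monoid} is an algebra $\m M=\pair{M,\meet,\join,\cdot,e}$ consisting of a distributive lattice and a monoid in which
\[
u(x\meet y)v=uxv\meet uyv\quad\text{and}\quad u(x\join y)v=uxv\join uyv
\]
for all $u,v,x,y\in M$. We write $\Id$ for the subvariety of $\DLM$ defined by $x^2\approx x$. An element $x$ is \emph{positive} if $x\ge e$ and \emph{negative} if $x\le e$. The positive and the negative elements form subalgebras $\m M^+$ and $\m M^-$. Interchanging $\meet$ and $\join$ gives the \emph{order dual} $\m M^\partial$. A homomorphism is \emph{trivial} if it is constant with value $e$.

A variety $\var V$ has the \emph{amalgamation property} if, for all embeddings $i_1\colon\m A\to\m A_1$ and $i_2\colon\m A\to\m A_2$ in $\var V$, there are $\m E\in\var V$ and embeddings $j_k\colon\m A_k\to\m E$ with $j_1i_1=j_2i_2$. We call $\m E$ an \emph{amalgam} of $\m A_1$ and $\m A_2$ over $\m A$ and usually regard all four maps as inclusions. This property passes from $\var V$ to the variety of order duals of its members, so our results come with dual versions.

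Since lattices are congruence-distributive, the following applies.

\begin{thm}[J\'onsson {\cite[Lemma 3.1, Corollary 3.4]{Jonsson}}]\label{t:jonsson}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $\m A$ be a subalgebra of a product $\prod_{i\in I}\m S_i$ of distributive $\ell$-monoids, and let $\m A/\theta$ be subdirectly irreducible. Then, for some ultrafilter $W$ on $I$, the kernel of the canonical map $\m A\to\prod_{i\in I}\m S_i/W$ is contained in $\theta$.
\item If $\var K$ is a finite set of finite distributive $\ell$-monoids, then the subdirectly irreducible members of $V(\var K)$ lie in $HS(\var K)$.
\end{enumerate}
\end{thm}

Every distributive $\ell$-monoid satisfies
\begin{equation}\label{eq:basic}
ux\meet vy\le uy\join vx,
\end{equation}
because $ux\meet vy\le(u\meet v)(x\join y)=(u\meet v)x\join(u\meet v)y\le vx\join uy$.

By a \emph{prime filter} of $\m M$ we mean a non-empty proper prime filter of its lattice reduct. Recall that if $x\not\le y$, then some prime filter contains $x$ but not $y$. Recall also that every prime filter of a sublattice of a distributive lattice is the restriction of a prime filter of the whole lattice.

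Given a prime filter $F$ of $\m M$, write $x\preceq y$ if $ux\in F$ implies $uy\in F$ for all $u\in M$. By \eqref{eq:basic} this preorder is total. Let $\Omega_F$ be the associated chain of equivalence classes $[x]$, and put
\[
\omega_0=[e],\qquad U=\set{[x]\mid x\in F},\qquad z[x]=[zx]\quad(z\in M).
\]
Greek letters other than $\theta$ and $\pi$ will denote points of $\Omega_F$. The next lemma is essentially contained in \cite{AE}; see also \cite[Section 5]{CGMS}.

\begin{lemma}\label{l:action}
Let $F$ be a prime filter of $\m M\in\DLM$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The monoid $\m M$ acts on $\Omega_F$ by order-preserving maps, and we have $(x\meet y)\omega=\min(x\omega,y\omega)$ and $(x\join y)\omega=\max(x\omega,y\omega)$.
\item Every point has the form $z\omega_0$. The set $U$ is non-empty and upward closed, and $z\omega_0\in U$ if and only if $z\in F$.
\item If $\omega<\omega'$, then $u\omega\notin U$ and $u\omega'\in U$ for some $u\in M$.
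\item Two elements act in the same way if and only if they are related by the congruence
\[
\theta_F=\set{\pair{x,y}\mid uxv\in F\Leftrightarrow uyv\in F\text{ for all }u,v\in M}.
\]
\item If $\m M$ is subdirectly irreducible, then $F$ can be chosen so that $\theta_F=\Delta_M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly $x\preceq y$ implies $zx\preceq zy$. Since $F$ is a prime filter, it also implies $[x\meet y]=[x]$ and $[x\join y]=[y]$. This gives (i), and (ii)--(iv) restate the definitions. Distinct elements are separated by a prime filter, so the congruences $\theta_F$ have intersection $\Delta_M$, which gives (v).
\end{proof}

We call $F$ \emph{faithful} if $\theta_F=\Delta_M$. For any $F$, the image of $F$ in $\m M/\theta_F$ is a faithful prime filter that yields the same chain and the same maps. Replacing $\m M$ by $\m M^\partial$ and $F$ by its complement reverses the chain and replaces $U$ by its complement.

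\begin{exmp}\label{ex:algebras}
For $n\ge1$, let $\m L_n$ be the totally ordered monoid
\[
e>q>\dots>q^{n-1}\quad\text{with}\quad q^n=q^{n-1}.
\]
Thus $\m L_1$ is trivial. For $n\ge2$, let $\m K_n$ be obtained from $\m L_n^\partial$ by adding a least element $0$ with $0x=x0=0$ for all $x$. Let $\m G_3$ and $\m D_3$ be the chains $\bot<e<\top$ in which, for $x,y\in\set{\bot,\top}$, we have $xy=x$ and $xy=y$, respectively. Both are isomorphic to their order duals. In \cite{Santschi} the algebras $\m L_2$ and $\m K_2$ are called $\m C_2$ and $\m C_3$. We put
\[
\mathcal S=\set{\m L_n,\m L_n^\partial,\m K_n,\m K_n^\partial\mid 2\le n\le4}\cup\set{\m G_3,\m D_3}.
\]
\end{exmp}

\begin{lemma}\label{l:fourteen}
The fourteen algebras in $\mathcal S$ are subdirectly irreducible, and $\m G_3$ and $\m D_3$ are simple. For $\m S\in\mathcal S$ we have $HS(\m S)=IS(\m S)$. Up to isomorphism, the non-trivial members of this class are
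\begin{enumerate}[label=\textup{(\roman*)}]
\item $\m L_k$ for $2\le k\le n$, if $\m S=\m L_n$;
\item $\m L_2$, together with $\m L_k^\partial$ and $\m K_k$ for $2\le k\le n$, if $\m S=\m K_n$;
\item $\m L_2$, $\m L_2^\partial$, and $\m S$, if $\m S\in\set{\m G_3,\m D_3}$;
\end{enumerate}
and dually for $\m L_n^\partial$ and $\m K_n^\partial$.
\end{lemma}

\begin{proof}
The subalgebras of $\m L_4$ are $\set{e}$, $\set{e,q^3}\cong\m L_2$, $\set{e,q^2,q^3}\cong\m L_3$, and $\m L_4$. A quotient of $\m L_n$ is generated by the image of $q$, so it is some $\m L_k$ with $k\le n$. Congruence classes are convex, so a non-trivial congruence of $\m L_n$ identifies some $q^i$ with $q^{i+1}\neq q^i$, and hence $q^{n-2}$ with $q^{n-1}$.

The subalgebras of $\m K_n$ are those of $\m L_n^\partial$, with or without $0$. A congruence of $\m K_n$ that identifies $0$ with $e$ is total, and the other congruences are those of $\m L_n^\partial$ extended by the class $\set{0}$. Finally, a congruence of $\m G_3$ or $\m D_3$ that identifies $e$ with $\bot$ or $\top$ also identifies $\bot$ with $\top$.
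\end{proof}

\section{The idempotent case}\label{sec3}

In an idempotent distributive $\ell$-monoid we have
\[
x\meet y=(x\meet y)^2\le xy\le(x\join y)^2=x\join y.
\]
Hence a prime filter and its complement are both closed under multiplication. Moreover, the product of two negative elements is their meet, and the product of two positive elements is their join.

\begin{lemma}\label{l:twosteps}
Let $F$ be a prime filter of $\m M\in\Id$, let $y,z\in M$, and let $\omega\in\Omega_F$. If $\omega\ge y\omega>zy\omega$ or $\omega\le y\omega<zy\omega$, then $z\omega=zy\omega$.
\end{lemma}

\begin{proof}
By duality we may assume $\omega\ge y\omega>zy\omega$. Then
\[
zy\omega=(z\meet e)(y\meet e)\omega=(z\meet y\meet e)\omega=\min(z\omega,y\omega,\omega),
\]
and this minimum is neither $y\omega$ nor $\omega$.
\end{proof}

\begin{lemma}\label{l:inequalities}
The variety $\Id$ satisfies
\begin{align}
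ux\meet yv&\le uy\join xv,\label{eq:mixed}\\
uxv\meet uy&\le uyv\join xv,\label{eq:two1}\\
uxv\meet yv&\le uyv\join ux.\label{eq:two2}
\end{align}
\end{lemma}

\begin{proof}
If \eqref{eq:mixed} fails, there is a prime filter $F$ with $ux,yv\in F$ and $uy,xv\notin F$. If $x\in F$, we obtain successively $v\notin F$, $y\in F$, and $u\notin F$, and we put $x'=x\join e$ and $y'=y\join e$. If $x\notin F$, we obtain successively $u\in F$, $y\notin F$, and $v\in F$, and we put $x'=x\meet e$ and $y'=y\meet e$. In both cases $ux',y'v\in F$ and $uy',x'v\notin F$. But $x'$ and $y'$ commute, so the element $(ux')(y'v)=(uy')(x'v)$ lies both in $F$ and in its complement, a contradiction.

If \eqref{eq:two1} fails, there is a prime filter $F$ with $uxv,uy\in F$ and $uyv,xv\notin F$. Put $\omega=v\omega_0$, so that
\[
ux\omega\in U,\qquad uy\omega_0\in U,\qquad uy\omega\notin U,\qquad x\omega\notin U.
\]
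In particular, $y\omega<x\omega<ux\omega$. If $\omega\le y\omega$, then Lemma~\ref{l:twosteps} gives $u\omega=ux\omega\in U$, which is impossible since $u\omega\le uy\omega$. So $y\omega<\omega$. It follows that $y\omega_0\le y\omega$: this is clear if $\omega_0\le\omega$, and otherwise $\omega_0>v\omega_0>yv\omega_0$, so Lemma~\ref{l:twosteps} gives $y\omega_0=y\omega$. Hence $uy\omega_0\le uy\omega$, again a contradiction.

Finally, \eqref{eq:two2} is the order dual of \eqref{eq:two1} with $x$ and $y$ interchanged.
\end{proof}

\begin{thm}\label{t:semilinear}
Every idempotent distributive $\ell$-monoid is semilinear, i.e., $\Id=\SemId$.
\end{thm}

\begin{proof}
It suffices to show that a subdirectly irreducible $\m M\in\Id$ is totally ordered. Let $F$ be a faithful prime filter, and suppose that $x\not\le y$. Then $x\omega>y\omega$ for some point $\omega$, so by Lemma~\ref{l:action} there are $u,v$ with $uxv\in F$ and $uyv\notin F$. We claim that
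\begin{equation}\label{eq:onesided}
(ux\in F\text{ and }uy\notin F)\quad\text{or}\quad(xv\in F\text{ and }yv\notin F).
\end{equation}
Since $uyv=(uy)(yv)$, at most one of $uy$ and $yv$ is in $F$. If $uy\in F$, then $xv\in F$ by \eqref{eq:two1}. If $yv\in F$, then $ux\in F$ by \eqref{eq:two2}. If neither is in $F$, we use that $uxv=(ux)(xv)$ forces $ux\in F$ or $xv\in F$. This proves \eqref{eq:onesided}.

If also $y\not\le x$, then \eqref{eq:onesided} holds with $x$ and $y$ interchanged and with some $u',v'$ in place of $u,v$. If the two multipliers so obtained stand on the same side, we contradict \eqref{eq:basic}. If they stand on opposite sides, we contradict \eqref{eq:mixed}.
\end{proof}

\begin{cor}\label{c:idempotent}
The lattice of subvarieties of $\Id$ is countably infinite, and every subvariety of $\Id$ is finitely axiomatizable.
\end{cor}

\begin{proof}
By \cite[Section 5]{Santschi}, the lattice of subvarieties of $\SemId$ is countably infinite and is isomorphic to the lattice of downsets of a poset without infinite antichains or infinite descending chains. Such a lattice satisfies the descending chain condition. So if we add the equations of a subvariety one at a time to the finitely many axioms of $\Id=\SemId$, the resulting sequence of varieties stabilizes.
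\end{proof}

\begin{exmp}
In Theorem~\ref{t:semilinear}, idempotency cannot be weakened to $x^2\approx x^3$. The five order-preserving self-maps of $0<1<2$ that lie below the identity form a distributive $\ell$-monoid satisfying this equation. Let $a$ and $b$ be the maps with values $\pair{0,0,2}$ and $\pair{0,1,1}$. Then $a\join b=e$ and $ab\ne ba$, whereas in a semilinear algebra any two elements with join $e$ commute.
\end{exmp}

\section{Relative complements and blocks}\label{sec4}

Throughout this section and the next, $\var V$ is a subvariety of $\DLM$ with the amalgamation property.

\begin{lemma}\label{l:complement}
Let $\m A$ be a subalgebra of $\m M\in\var V$, and let $\theta_1,\theta_2$ be congruences of $\m A$ with $\theta_1\cap\theta_2=\Delta_A$. If $a\le b\le c$ in $\m A$, $\pair{a,b}\in\theta_1$, and $\pair{b,c}\in\theta_2$, then for all $u,v\in M$,
\[
uc\meet vb\le ub\join va\qquad\text{and}\qquad cu\meet bv\le bu\join av.
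\]
\end{lemma}

\begin{proof}
The algebra $\m A$ embeds into $\m A/\theta_1\times\m A/\theta_2$, where $y=\pair{c/\theta_1,a/\theta_2}$ satisfies $y\meet b=a$ and $y\join b=c$. We compute in an amalgam of $\m M$ and this product over $\m A$. By \eqref{eq:basic},
\[
uy\meet vb\le(ub\join vy)\meet vb\le ub\join v(y\meet b)=ub\join va.
\]
Hence $uc\meet vb=(uy\join ub)\meet vb\le ub\join va$. The second inequality follows by reversing all products.
\end{proof}

\begin{exmp}\label{ex:C4}
This already settles the three cases left open in \cite{Santschi}. Each of those varieties contains the commutative idempotent chain $\m C_4$ with elements $a<b<e<t$, in which a product equals whichever factor comes later in the list $e,b,t,a$. The subalgebra $\set{a,b,e}$ embeds into $\m L_2\times\m L_2$. Taking $c=u=e$ and $v=t$, the first inequality above would read $e\le b$. So $\m C_4$ and $\m L_2\times\m L_2$ have no amalgam over this subalgebra, even in $\DLM$.
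\end{exmp}

\begin{lemma}\label{l:cube}
If $t$ is a positive or negative element of a member of $\var V$, then $t^3=t^4$. In particular, $t^3$ is idempotent.
\end{lemma}

\begin{proof}
By duality, assume that $t\ge e$ and $t^3<t^4$. Identifying all powers $t^k$ with $k\ge4$ in the subalgebra generated by $t$ shows that $\m L_5^\partial\in\var V$. Let $p$ be the generator of $\m L_5^\partial$. In the subalgebra $\set{e,p^2,p^3,p^4}$, any two elements other than $e$ have product $p^4$. So collapsing $\set{p^2,p^3}$ and collapsing $\set{p^3,p^4}$ both give congruences. Apply Lemma~\ref{l:complement} with $\pair{a,b,c}=\pair{p^2,p^3,p^4}$, $u=e$, and $v=p$. The first inequality becomes $p^4\le p^3$, a contradiction.
\end{proof}

For the rest of the section, fix $\m M\in\var V$ and a prime filter $F$ of $\m M$. A \emph{positive block} of $\Omega_F$ is a fibre $\set{\omega\mid b\omega=\gamma}$, with at least two points, of a positive idempotent $b\in M$. It is an interval with greatest element $\gamma$. \emph{Negative blocks} are defined dually and have a least element. By Lemma~\ref{l:cube}, the blocks do not change if we pass to $\m M/\theta_F$.

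\begin{lemma}\label{l:fibres}
Let $b\le c$ be positive idempotents of $\m M$. Then every fibre of $b$ with at least two points is a fibre of $c$.
\end{lemma}

\begin{proof}
We may assume $e<b<c$. Then $bc=cb=c$, so $\set{e,b,c}$ is a subalgebra in which collapsing $\set{e,b}$ and collapsing $\set{b,c}$ both give congruences. By Lemma~\ref{l:complement}, for all $u,v\in M$,
\begin{equation}\label{eq:idem}
uc\meet vb\le ub\join v\qquad\text{and}\qquad cu\meet bv\le bu\join v.
\end{equation}
Let $C$ be a fibre of $b$ with greatest element $\gamma$, and let $\omega\in C$ with $\omega<\gamma$.

Suppose that $c\omega>\gamma$. By Lemma~\ref{l:action}(iii) there are $u,v$ with $uc\omega,v\gamma\in U$ and $u\gamma,v\omega\notin U$. This contradicts the first inequality of \eqref{eq:idem}, evaluated at $\omega$. So $c\omega=\gamma$, and for every $\xi\in C$ we get $c\xi=cb\xi=cb\omega=c\omega=\gamma$.

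Conversely, let $c\xi=\gamma$, and write $\xi=u\omega_0$ and $\omega=v\omega_0$. The second inequality of \eqref{eq:idem}, evaluated at $\omega_0$, gives $\gamma\le\max(b\xi,\omega)$. Hence $\gamma\le b\xi\le c\xi=\gamma$, so $\xi\in C$.
\end{proof}

We say that $z\in M$ \emph{raises} a point $\omega$ if $z\omega>\omega$, and \emph{lowers} it if $z\omega<\omega$. It raises or lowers a block if it raises or lowers some point of that block.

\begin{lemma}\label{l:blocks}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Distinct positive blocks are disjoint.
\item If $z$ raises $\omega$, then $\omega$ and $z\omega$ lie in a common positive block.
\item If $z$ raises a positive block $C$, then $z$ fixes $\max C$ and raises all other points of $C$. Moreover, $z$ agrees with $z\join e$ on $C$, and $(z\join e)^3$ maps $C$ to $\max C$.
\end{enumerate}
In particular, no element raises the greatest point of a positive block. The dual statements hold for negative blocks.
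\end{lemma}

\begin{proof}
(i) If two positive blocks are fibres of the positive idempotents $b$ and $b'$, then by Lemmas~\ref{l:cube} and~\ref{l:fibres} both are fibres of $(b\join b')^3$.

(ii) and (iii). Let $z\omega>\omega$, and put $t=z\join e$ and $\gamma=t^3\omega$. Then $\omega<z\omega\le\gamma$, so the fibre $C$ of $t^3$ over $\gamma$ is a positive block containing $\omega$ and $z\omega$. By (i) it is the only positive block containing $\omega$. If $\xi\in C$ and $\xi\ne\gamma$, then $t^3\xi\ne\xi$, so $t\xi>\xi$ and $z\xi=t\xi$. Since $t^4=t^3$, we have $z\gamma\le t\gamma=\gamma$. On the other hand, let $\xi$ be the last of the points $\omega,t\omega,t^2\omega$ that differs from $\gamma$. Then $z\gamma\ge z\xi=t\xi=\gamma$.
\end{proof}

\section{Subdirectly irreducible algebras}\label{sec5}

We first identify the positive cone when there is a single positive block. The following lemma does not involve amalgamation.

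\begin{lemma}\label{l:nil}
Let $\m A$ be a distributive $\ell$-monoid with least element $e$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item there is an element $\top>e$ with $t^3=\top$ for all $t>e$;
\item $t\meet t'>e$ for all $t,t'>e$;
\item no subalgebra of $\m A$ has two non-trivial congruences whose intersection is the identity congruence.
\end{enumerate}
Then $\m A\cong\m L_n^\partial$ for some $n\in\set{2,3,4}$.
\end{lemma}

\begin{proof}
By (a), $\top$ is the greatest element and is absorbing. The remaining elements other than $e$ are divided into
\[
X=\set{s\mid e<s<\top,\ s^2=\top}\quad\text{and}\quad Y=\set{t\mid e<t,\ t^2<\top}.
\]

Suppose that $s<r$ in $X$. In the subalgebra $\set{e,s,r,\top}$, collapsing $\set{s,r}$ and collapsing $\set{r,\top}$ both give congruences, contrary to (c). So $X$ is an antichain. If $s,s'\in X$ were distinct, then $s\join s'\notin X$, so $s\join s'=\top$ and hence $ss'=s's=\top$. But then $(s\meet s')^2=s^2\meet ss'\meet s's\meet s'^2=\top$, so $s\meet s'$ would be an element of $X$ strictly below $s$. Thus $X$ has at most one element.

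If $Y=\emptyset$, it follows that $\m A$ is $\m L_2^\partial$ or $\m L_3^\partial$. Otherwise $X=\set{s}$, and $t<t^2=s$ for every $t\in Y$. Suppose that $t<t'$ in $Y$. Then $tt'=t't=s$, while the products of $s$ with $t$, $t'$, and $s$ all equal $\top$. So $\set{e,t,t',s,\top}$ is a subalgebra in which collapsing $\set{t,t'}$ and collapsing $\set{s,\top}$ both give congruences, contrary to (c). Hence $Y$ is an antichain. By (b) it is closed under meets, so $Y=\set{t}$ and $A=\set{e,t,t^2,t^3}$.
\end{proof}

\begin{lemma}\label{l:cone}
Let $F$ be a faithful prime filter of $\m M\in\var V$. Suppose that $\Omega_Q$ has at most one positive block whenever $Q$ is a prime filter of an extension $\m E\in\var V$ of $\m M$ with $Q\cap M=F$. Then $\m M^+\cong\m L_n^\partial$ for some $n\le4$.
\end{lemma}

\begin{proof}
We assume that $\m M^+$ is non-trivial and check the hypotheses of Lemma~\ref{l:nil}. Since $F$ is faithful, every $t>e$ raises some point. By hypothesis and Lemma~\ref{l:blocks}, $\Omega_F$ has a unique positive block $C$, and every $t>e$ raises all points of $C\setminus\set{\max C}$. This gives (b). Moreover, $t^3$ maps $C$ to $\max C$ and fixes all other points. So $t^3$ does not depend on $t$, which gives (a).

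For (c), let $\m A$ be a non-trivial subalgebra of $\m M^+$, so that $\top\in A$, and let $\theta_1\cap\theta_2=\Delta_A$. Let $\m E\in\var V$ be an amalgam of $\m M$ and $\m A/\theta_1\times\m A/\theta_2$ over $\m A$. Choose a prime filter $Q$ of $\m E$ with $Q\cap M=F$, and note that $\theta_Q\cap M^2\subseteq\theta_F=\Delta_M$. The positive elements
\[
f=\pair{\top/\theta_1,e/\theta_2}\quad\text{and}\quad g=\pair{e/\theta_1,\top/\theta_2}
\]
of $\m E$ have meet $e$. So by Lemma~\ref{l:blocks}(iii) they cannot raise the same positive block. As $\Omega_Q$ has at most one positive block, one of them, say $f$, acts as the identity on $\Omega_Q$. If $\pair{a,a'}\in\theta_2$, then
\[
af=\pair{\top/\theta_1,a/\theta_2}=a'f,
\]
so $\pair{a,a'}\in\theta_Q$ and $a=a'$. Hence $\theta_2=\Delta_A$.
\end{proof}

We now count the blocks. By duality it is enough to consider prime filters that do not contain $e$. In that case $\omega_0$ lies below every point of $U$.

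\begin{lemma}\label{l:positive}
Let $F$ be a prime filter of $\m M\in\var V$ with $e\notin F$. Then $\Omega_F$ has exactly one positive block $C$, and $C$ contains all points $\omega\ge\omega_0$; in particular, $U\subseteq C$. If $F$ is faithful, then $\m M^+\cong\m L_n^\partial$ for some $n\in\set{2,3,4}$.
\end{lemma}

\begin{proof}
There are points above $\omega_0$, and each has the form $z\omega_0$. By Lemma~\ref{l:blocks}(i) and (ii), they all lie in a single positive block $C$ together with $\omega_0$. Any other positive block $C'$ lies below $\omega_0$. Since $C'$ has two points, Lemma~\ref{l:action}(iii) gives an element that maps $\max C'$ into $U$. This element raises $\max C'$, which is impossible.

The same argument applies to every prime filter $Q$ as in Lemma~\ref{l:cone}, because $e\notin Q$. So the last claim follows from that lemma, where $n\ge2$ since there is a positive block.
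\end{proof}

\begin{lemma}\label{l:negative}
Let $F$ be a prime filter of $\m M\in\var V$ with $e\notin F$, and let $C$ be the positive block of $\Omega_F$. Then $\Omega_F$ has at most one negative block. If $B$ is a negative block, then $B\setminus\set{\min B}$ meets $C$.
\end{lemma}

\begin{proof}
Passing to $\m M/\theta_F$, we may assume that $F$ is faithful, so that $\m M^+\cong\m L_n^\partial$. Let $B$ be a negative block with least point $\beta$, and let $x$ be a negative element that maps $B$ to $\beta$. Choose $\omega\in B$ with $\omega>\beta$, and $u\in M$ with $u\beta\notin U$ and $u\omega\in U$. No element lowers $\beta$, so $\beta\notin U$. We claim that $B$ is of one of the following two types:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $B$ meets $U$;
\item $B$ does not meet $U$, $\beta\notin C$, and $\omega_0\in B\setminus\set{\beta}$.
\end{enumerate}

Assume that $B$ does not meet $U$. Then $u$ raises $\omega$, so $\omega\in C$ and $u$ raises $C$. Suppose for a contradiction that $\beta\in C$. The element $t=u\join e$ agrees with $u$ on $C$, and $\beta\ne\max C$, so
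\[
\beta<t\beta<t\omega.
\]
Since $tx\beta=t\beta$, the element $tx$ also raises $C$, and so $s=tx\join e$ agrees with $tx$ on $C$. Hence $s\beta=t\beta=s\omega$. Now $e\le s\le t$, and in $\m L_n^\partial$ this implies $t=rs$ for some $r$. Therefore $t\beta=t\omega$, a contradiction. So $\beta\notin C$, and in particular $\beta<\omega_0$. Writing $\beta=z\omega_0$, we see from the dual of Lemma~\ref{l:blocks}(ii) that $\omega_0\in B$. This proves the claim.

For both types, $B\setminus\set{\beta}$ meets $C$. Negative blocks are disjoint intervals whose least points lie outside $U$, so there is at most one block of each type. Suppose that $B_1$ and $B_2$ are blocks of types (1) and (2), with least points $\beta_1$ and $\beta_2$. Then $B_2$ lies below $B_1$. So $\beta_1>\omega_0$ and $\beta_1\notin U$, whence $\beta_1\in C\setminus\set{\max C}$.

Let $y$ be a negative element that maps $B_2$ to $\beta_2$, and let $\top$ be the greatest element of $\m M^+$. As $y$ fixes $\beta_1$ and $\top$ fixes $\beta_2\notin C$, we have
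\[
\top y\beta_1=\max C>\beta_1\qquad\text{and}\qquad\top y\omega_0=\beta_2<\omega_0.
\]
Thus $\top y$ raises $C$ but lowers the point $\omega_0\in C$, contradicting Lemma~\ref{l:blocks}(iii).
\end{proof}

\begin{thm}\label{t:si}
If a variety of distributive $\ell$-monoids has the amalgamation property, then each of its subdirectly irreducible members is isomorphic to an algebra in $\mathcal S$.
\end{thm}

\begin{proof}
Let $\m M\in\var V$ be subdirectly irreducible, and let $F$ be a faithful prime filter. By duality we may assume $e\notin F$. By Lemma~\ref{l:positive}, $\m M^+\cong\m L_n^\partial$ with $2\le n\le4$. Lemma~\ref{l:negative} applies to every prime filter of an extension in $\var V$ that restricts to $F$. So the dual of Lemma~\ref{l:cone} gives $\m M^-\cong\m L_m$ with $1\le m\le4$.

Suppose that $z\in M$ is incomparable with $e$. Since $F$ is faithful, $z$ raises some point and lowers some point. So $z$ raises the positive block $C$ and lowers the negative block $B$. It therefore lowers no point of $C$ and every point of $B\setminus\set{\min B}$, contradicting Lemma~\ref{l:negative}. Hence $M=M^-\cup M^+$ is a chain. If $m=1$, we are done.

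Let $m\ge2$, and let $\bot$ and $\top$ be the least and greatest elements of $\m M$. They are the only idempotents other than $e$. If $\bot\top\le e$, then $\bot\top=\bot(\bot\top)\le\bot$. If $\bot\top\ge e$, then $\bot\top=(\bot\top)\top\ge\top$. So $\bot\top\in\set{\bot,\top}$, and similarly $\top\bot\in\set{\bot,\top}$. We will use the following observation, together with its order dual and its left-right mirror image:
\begin{equation}\label{eq:below}
\text{if $\bot\top=\bot$, then $x\top<e$ for all $x<e$.}
\end{equation}
Indeed, $x\top\ge e$ would give $x\top=(x\top)\top=\top$, and then $\bot\top=x^3\top=\top$.

Suppose first that $\bot\top=\bot$ and $\top\bot=\top$. By monotonicity, $\bot z=\bot$ and $\top z=\top$ for all $z$. For $x<e$ the element $x\top$ is therefore idempotent, and it is below $e$ by \eqref{eq:below}. Thus $x\le x\top=\bot$. Dually, $\top$ is the only element above $e$, and $\m M\cong\m G_3$. The mirror case, where $\bot\top=\top$ and $\top\bot=\bot$, gives $\m D_3$.

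Suppose next that $\bot\top=\top\bot=\bot$. The generator $q$ of $\m M^-$ is the greatest element below $e$. For $t\ge e$, \eqref{eq:below} gives $q\le qt\le q\top<e$, so $qt=q$, and similarly $tq=q$. Hence $xt=tx=x$ whenever $x<e\le t$. It follows that collapsing $M^+$ gives a non-trivial congruence. If $m\ge3$, then so does collapsing $\set{q^{m-2},q^{m-1}}$, and these two congruences have intersection $\Delta_M$. So $m=2$ and $\m M\cong\m K_n$. The remaining case $\bot\top=\top\bot=\top$ is dual and gives $\m K_m^\partial$.
\end{proof}

\section{Amalgamation}\label{sec6}

An algebra $\m T\in\var V$ is \emph{injective} in a variety $\var V$ if every homomorphism into $\m T$ from a subalgebra of a member $\m B$ of $\var V$ extends to $\m B$. We say that $\var V$ has \emph{enough injectives} if each of its members embeds into an injective one.

It is well known that this implies the amalgamation property. Indeed, let $\m A$ be a subalgebra of both $\m A_1$ and $\m A_2$, and embed $\m A_k$ into an injective $\m T_k$. Extending the maps from $\m A$ to homomorphisms $\m A_2\to\m T_1$ and $\m A_1\to\m T_2$ makes $\m T_1\times\m T_2$ an amalgam.

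The reduction to subdirectly irreducible algebras in the next proof is also standard; compare \cite{Day,Davey}.

\begin{prop}\label{p:injective}
The following varieties are pairwise distinct and have enough injectives:
\begin{enumerate}[label=\textup{(\Roman*)}]
\item $V(\m L_m,\m L_n^\partial)$ for $1\le m,n\le4$;
\item $V(\m L_m,\m K_n)$ and $V(\m L_m^\partial,\m K_n^\partial)$ for $2\le m,n\le4$;
\item $V(\m G_3)$ and $V(\m D_3)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\var V$ be one of these varieties. By Theorem~\ref{t:jonsson}(ii) and Lemma~\ref{l:fourteen}, its subdirectly irreducible members are, up to isomorphism, the non-trivial subalgebras of the displayed generators. This shows that the varieties are distinct, and that every member of $\var V$ embeds into a product of generators. Products of injectives are injective, so it suffices to show that each generator $\m T$ is injective.

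Let $\m A$ be a subalgebra of $\m B\in\var V$, and let $h\colon\m A\to\m T$ be a homomorphism. Trivial homomorphisms always extend, so we assume that $h$ is non-trivial. Its image is then subdirectly irreducible. Embed $\m B$ into a product of generators. An ultraproduct of the factors is isomorphic to one of them, so by Theorem~\ref{t:jonsson}(i) there are a generator $\m S$ and a homomorphism $\pi\colon\m B\to\m S$ such that $h$ factors through the restriction of $\pi$ to $\m A$. We may therefore assume that $\m B=\m S$ is a generator, and that $\m A$ is a proper subalgebra of it. Up to duality, the following cases remain.

\begin{itemize}[leftmargin=*]
\item $\m S=\m T=\m L_m$. If $A=\set{e,q^{m-1}}$, then $h$ is the inclusion, since it preserves idempotents. Otherwise $m=4$ and $A=\set{e,q^2,q^3}$. Then $y=h(q^2)$ satisfies $y^2=y^3$, so $y\in\set{q^2,q^3}$. Thus $h$ is a restriction of the identity or of the endomorphism $x\mapsto x^2$.

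\item $\m S=\m L_n^\partial$ and $\m T=\m L_m$. There is no non-trivial $h$, since positive elements are mapped to positive elements.

\item $\m S=\m L_m$ and $\m T=\m K_n$. Here $h$ takes values in $\set{0,e}$. All elements $x\ne e$ have the same cube, so $h$ maps all of them to $0$. The same rule defines a homomorphism on $\m L_m$.

\item $\m S=\m K_n$ and $\m T=\m L_m$. Here $h$ maps the positive elements to $e$, so $0\in A$ and $h(0)=q^{m-1}$. The same rule defines a homomorphism on $\m K_n$.

\item $\m S=\m T=\m K_n$. If $0\in A$, then $h(0)=0$, since $h(0)=e$ would make $h$ trivial. By the dual of the first case, the restriction of $h$ to $\m A^+$ extends to an endomorphism of $\m L_n^\partial$. We extend this to $\m K_n$ by $0\mapsto0$.

\item $\m S=\m T\in\set{\m G_3,\m D_3}$. Then $A$ is $\set{\bot,e}$ or $\set{e,\top}$, and $h$ is the inclusion.\qedhere
\end{itemize}
\end{proof}

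\begin{thm}\label{t:main}
A variety of distributive $\ell$-monoids has the amalgamation property if and only if it is one of the $36$ varieties listed in Proposition~\ref{p:injective}. In particular, exactly $35$ non-trivial subvarieties of $\DLM$ have the amalgamation property.
\end{thm}

\begin{proof}
The listed varieties have the amalgamation property by Proposition~\ref{p:injective}. There are $16+18+2=36$ of them, including the trivial variety $V(\m L_1,\m L_1^\partial)$.

Conversely, let $\var V$ have the amalgamation property. By Theorem~\ref{t:si}, $\var V$ is generated by $\var V\cap\mathcal S$. Suppose that $\m R,\m S\in\var V\cap\mathcal S$ have a common subalgebra $\m A$, and write an amalgam as a subdirect product of members of $\var V\cap\mathcal S$. Since $\m S$ is subdirectly irreducible, some projection is injective on $\m S$. Hence:
\begin{itemize}
\item[$(\ast)$] There are an algebra $\m T\in\var V\cap\mathcal S$ into which $\m S$ embeds and a homomorphism $h\colon\m R\to\m T$ that is injective on $\m A$.
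\end{itemize}

Suppose first that $\m G_3\in\var V$. Every $\m S\in\var V\cap\mathcal S$ contains $\m L_2$ or $\m L_2^\partial$, and $\m G_3$ contains both. Apply $(\ast)$ with $\m R=\m G_3$ and such a two-element algebra $\m A$. As $\m G_3$ is simple, $h$ is an embedding, so $\m T=\m G_3$ by Lemma~\ref{l:fourteen}. Thus $\m S$ embeds into $\m G_3$, and $\var V=V(\m G_3)$. In the same way, $\m D_3\in\var V$ implies $\var V=V(\m D_3)$. From now on we assume that $\var V$ contains neither algebra.

Suppose next that $\m K_2\in\var V$. Let $m$ and $n$ be maximal with $\m L_m,\m K_n\in\var V\cap\mathcal S$; both are at least $2$. Any $\m S\in\var V\cap\mathcal S$ that is not of the form $\m L_k$ contains $\m L_2^\partial$. Apply $(\ast)$ with $\m R=\m K_2$ and $\m A=\m L_2^\partial$. Every non-trivial congruence of $\m K_2$ collapses $\m L_2^\partial$, so $h$ is an embedding. By Lemma~\ref{l:fourteen}, $\m T=\m K_j$ for some $j\le n$. Thus $\m S$ embeds into $\m K_n$, and $\var V=V(\m L_m,\m K_n)$. The case $\m K_2^\partial\in\var V$ is dual.

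In the remaining case, $\var V\cap\mathcal S$ consists of algebras of the form $\m L_k$ and $\m L_k^\partial$, so $\var V$ is of type (I).
\end{proof}

The idempotent varieties on the list are those of type (III) and those of types (I) and (II) with $m,n\le2$. This completes the classification in \cite[Section 7]{Santschi}.

\begin{cor}
The non-trivial subvarieties of $\Id$ with the amalgamation property are $V(\m L_2)$, $V(\m L_2^\partial)$, $V(\m L_2,\m L_2^\partial)$, $V(\m K_2)$, $V(\m K_2^\partial)$, $V(\m G_3)$, and $V(\m D_3)$.
\end{cor}

\begin{cor}
A variety of distributive $\ell$-monoids has the amalgamation property if and only if it has enough injectives. In that case it is finitely generated, semilinear, and has the congruence extension property. It is also commutative unless it is $V(\m G_3)$ or $V(\m D_3)$.
\end{cor}

\begin{proof}
Only the congruence extension property needs comment. Let $\theta$ be a congruence of a subalgebra $\m A$ of $\m B$. Embed $\m A/\theta$ into an injective algebra $\m T$, and extend the resulting map $\m A\to\m T$ to $\m B$. The kernel of the extension restricts to $\theta$.
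\end{proof}

\end{document}
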